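\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introproposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\An}{\mathrm{An}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CatR}{\mathrm{Cat}^R_\infty}
\newcommand{\CatL}{\mathrm{Cat}^L_\infty}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator*{\colim}{colim}

\title{A short comparison of left and right \texorpdfstring{$(\infty,\infty)$}{(infinity, infinity)}-categories}
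\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ozornova, Rovelli and Walde showed that the limit of the categories of
  $(\infty,d)$-categories along the localization functors is the reflective
  localization, at the weakly $\infty$-surjective maps, of their limit along
  the core functors. We give a short proof. Both halves of the theorem follow
  from a single statement: for $n\leq k$, the $n$-localization of a
  $(k+1)$-surjective functor is bijective on isomorphism classes of arrows up
  to dimension $k$. We prove this statement by a direct induction on
  hom-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{How are the two limits related?}

Let $\Cat_d$ be the $(\infty,1)$-category of $(\infty,d)$-categories. One can
lower the dimension of an $(\infty,d+1)$-category by inverting its
$(d+1)$-arrows, or by keeping only the invertible ones. These operations are
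the left adjoint $L_d$ and the right adjoint $R_d$ of the inclusion
$\Cat_d\subset\Cat_{d+1}$. Each leads to a notion of $(\infty,\infty)$-category:
\[
  \CatL=\lim\bigl(\cdots\xrightarrow{L_1}\Cat_1\xrightarrow{L_0}\Cat_0\bigr),
  \qquad
  \CatR=\lim\bigl(\cdots\xrightarrow{R_1}\Cat_1\xrightarrow{R_0}\Cat_0\bigr).
\]
Call a functor \emph{$k$-surjective} if it is surjective on objects and, when
$k\geq1$, is $(k-1)$-surjective on all hom-categories. A map $f=(f_d)_d$ in
$\CatR$ is \emph{weakly $\infty$-surjective} if $L_kf_{k+1}$ is $k$-surjective
for every $k$. The purpose of this note is to give a simpler proof of the main
theorem of Ozornova--Rovelli--Walde \cite{ORW}.

\begin{introtheorem}[Theorem~\ref{thm:main}]
  There is an adjunction $L\colon\CatR\rightleftarrows\CatL:R$, compatible with
  the finite-dimensional objects on both sides, in which $R$ is fully faithful
  and the maps inverted by $L$ are exactly the weakly $\infty$-surjective ones.
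\end{introtheorem}

\subsection{The comparison via bijectivity}

Define \emph{$k$-bijective} functors by the same recursion as above, asking at
each step for a bijection on isomorphism classes of objects. The whole proof
rests on the following statement.

\begin{introproposition}[Proposition~\ref{prop:key}]
  If $f$ is $(k+1)$-surjective and $n\leq k$, then $L_nf$ is $k$-bijective.
\end{introproposition}

Passing to hom-categories reduces this to the case $n=0$, which concerns the
$k$-type of a classifying space. This case can be settled by passing to
hom-categories too. Indeed, a $k$-type is an $(\infty,1)$-category whose homs
are $(k-1)$-types. Hence the $k$-type of $L_0X$ does not change if we replace
each hom-category $X(x,y)$ by the $(k-1)$-type of $L_0(X(x,y))$, and we can
argue by induction on $k$.

The theorem then follows by applying the proposition to three maps: the
projection $\lim_jY_j\to Y_{k+1}$ for $Y\in\CatL$, the inclusion of the core
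$R_{k+1}X\to X$ for $X\in\CatR$, and the localization $L_{k+1}f$ of a weakly
$\infty$-surjective map.

\subsection{Relation to earlier work}

We know of two earlier proofs.
\begin{itemize}
\item
  In \cite[Section~3]{ORW} it is first shown that $L_n$ preserves $k$-surjective
  maps. This uses a connectivity theorem for geometric realizations \cite{ERW},
  a skeletal induction with long exact sequences, and a separate zig-zag
  argument for $k=1$. As noted there, one can instead appeal to the
  factorization systems of \cite{LMRSW,Lou}. Two cancellation laws are also
  established, and the results are collected into six axioms. From these, the
  counit and the unit are analyzed separately as iterated limits and colimits
  \cite[Section~4]{ORW}.
\item
  Gepner and Heine \cite{GHe} obtained the localization at the same time. In
  the approach outlined in their introduction, a factorization system of
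  connected and truncated functors yields Postnikov towers of
  $(\infty,\infty)$-categories. The limit of the categories of
  $(n,n+1)$-categories is shown to be a localization of $\CatR$ and is
  identified with $\CatL$. They also obtain a Gray-enriched refinement, which is
  not part of the theorem above and which we do not consider.
\end{itemize}
The proof below needs no connectivity theorem, long exact sequence or
factorization system. It introduces no third limit of categories, and it
truncates nothing but animae. Nor do we have to analyze the unit of
$L\dashv R$. Our inputs are elementary homotopy theory and the facts about
enrichment by which $\Cat_d$, $L_d$ and $R_d$ are constructed. They are stated
in Section~\ref{sec:prelim}, and no result of \cite{ORW} or \cite{GHe} is used.

Several ideas are nevertheless borrowed. Controlling the tower $(Y_j)$ by means
of $k$-surjectivity is the strategy of \cite{ORW}, and most of the routine
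Lemmas~\ref{lem:homs} and~\ref{lem:formal} have counterparts there. Testing a
functor against truncated objects is the idea behind the Postnikov towers of
\cite{GHe} and the factorization systems just mentioned. The functor $h_k$ used
below is the homotopy $k$-category of \cite[Section~2.3.4]{HTT} and
\cite[Section~6.1]{GHa}. Proposition~\ref{prop:key} itself could be deduced
from the results of \cite[Section~3]{ORW}. Our contribution is its direct proof,
together with the observation that it suffices for the whole theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Animae}

As in \cite{ORW}, we say \emph{anima}, \emph{category} and \emph{$d$-category}
for $\infty$-groupoid, $(\infty,1)$-category and $(\infty,d)$-category. We write
$\An$ for the category of animae and $A(x,y)$ for the anima of paths from $x$ to
$y$ in $A$. A map of animae is \emph{surjective} if it is so on $\pi_0$. For
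$k\geq-1$, let $\tau_k\colon\An\to\An_{\leq k}$ be the reflection onto the
$k$-truncated animae. We use the following classical facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:trunc}
  Each $\tau_k$ preserves finite products, and $\tau_{-1}$ inverts surjections.
  For $k\geq0$, the map $A\to\tau_kA$ is bijective on $\pi_0$ and induces
  equivalences $\tau_{k-1}(A(x,y))\simeq(\tau_kA)(x,y)$.
\item\label{A:tower}
  The limit of a tower of surjections $\cdots\to A_1\to A_0$ surjects onto $A_0$.
\item\label{A:Whitehead}
  A map that is bijective on $\pi_0$ and on all homotopy groups, at all base
  points, is an equivalence.
\end{enumerate}

\subsection{Enrichment}

Let $V$ be a presentable cartesian closed category. The complete (that is,
univalent) $V$-enriched categories of Gepner--Haugseng \cite{GHa} form a
category $\Cat_V$, which is again presentable and cartesian closed. Each
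$C\in\Cat_V$ has an anima of objects $C^\simeq$ and hom-objects $C(x,y)\in V$.
It also has an ordinary homotopy category $\ho C$, with hom-sets
$\pi_0\Map_V(*,C(x,y))$. A map $f\colon C\to D$ is \emph{surjective on objects}
if $C^\simeq\to D^\simeq$ is surjective, and \emph{fully faithful} if all the
maps $f_{x,y}\colon C(x,y)\to D(fx,fy)$ are equivalences.

One defines $\Cat_0=\An$ and $\Cat_{d+1}=\Cat_{\Cat_d}$, so that $\Cat_1$ is the
category of categories. We recall three standard facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:complete}
  \emph{Completeness} \cite[Sections~5.2--5.3]{GHa}.
  The set $\pi_0C^\simeq$ is the set of isomorphism classes of objects of
  $\ho C$. A map in $\Cat_V$ is an equivalence if and only if it is fully
  faithful and surjective on objects.
\item\label{E:change}
  \emph{Change of enrichment} \cite[Sections~5.6--5.7]{GHa}.
  Let $F\colon V\rightleftarrows W:G$ be an adjunction of presentable cartesian
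  closed categories in which $F$ preserves finite products. It induces an
  adjunction $F_!\colon\Cat_V\rightleftarrows\Cat_W:G_*$ of the same kind, whose
  unit and counit are given on homs by those of $F\dashv G$. The functor $G_*$
  keeps the objects and applies $G$ to the homs. The functor $F_!$ applies $F$
  to the homs and then completes, and the map to the completion is fully
  faithful and surjective on objects.
\item\label{E:Segal}
  \emph{Segal description} (\cite[Theorem~7.18]{Hau}, iterated).
  The category $\Cat_d$ is the full subcategory of
  $\Fun((\Delta^{\mathrm{op}})^d,\An)$ cut out by the Segal, constancy and
  completeness conditions, each of which asks that a map between finite limits
  be invertible. Here $C^\simeq=C_{0,\dots,0}$, and for $d\geq1$ the hom
  $C(x,y)$ is the fiber of $C_{1,\bullet}\to C_{0,\bullet}\times C_{0,\bullet}$
  at $(x,y)$.
\end{enumerate}
If $G$ in \ref{E:change} is a full inclusion $W\subseteq V$, then $F_!$ is the
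reflection onto the $V$-categories with homs in $W$. Its unit $C\to F_!C$ is
surjective on objects and is given on homs by $C(x,y)\to F(C(x,y))$.

Finite limits of animae commute with limits and with sequential colimits. So by
\ref{E:Segal}, the formation of objects and of homs commutes with limits and
sequential colimits in $\Cat_d$.

\subsection{Cores and localizations}

The inclusion $\An\subset\Cat_1$ has a right adjoint $R_0=(-)^\simeq$. Its left
adjoint $L_0$, the classifying space, preserves finite products, and the unit
$C\to L_0C$ is surjective on objects. Applying \ref{E:change} repeatedly gives
full inclusions $\Cat_n\subset\Cat_d$ for $n\leq d$, with left adjoints $L_n$
and right adjoints $R_n$. For $n\geq1$ they satisfy
\begin{equation}\label{eq:recursion}
  L_n=(L_{n-1})_!\qquad\text{and}\qquad R_n=(R_{n-1})_*.
\end{equation}
These are the functors that define $\CatL$ and $\CatR$.

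From now on, an \emph{$\infty$-category} is an object of $\CatR$, that is, a
sequence $X=(X_d)_d$ of $d$-categories with equivalences $X_d\simeq R_dX_{d+1}$.
All the $X_d$ have the same anima of objects, which we denote by $X^\simeq$. By
\eqref{eq:recursion}, any two objects have a hom-$\infty$-category
$X(x,y)=(X_{d+1}(x,y))_d$. We regard $\Cat_n$ as a full subcategory of $\CatR$
by sending $C$ to the sequence with constant value $C$ for $d\geq n$. This is
compatible with objects and homs.

\begin{lemma}[Objects and homs]\label{lem:homs}
  The inclusion $\Cat_n\subset\CatR$ has a right adjoint $R_nX=X_n$ and a left
  adjoint $L_nX=\colim_{d\geq n}L_nX_d$. Moreover:
  \begin{enumerate}
  \item\label{it:lim}
    The category $\CatR$ has limits, and they commute with objects and homs.
  \item\label{it:core}
    The counit $R_nX\to X$ is an equivalence on objects. For $n\geq1$, it is
    given on homs by the counits $R_{n-1}(X(x,y))\to X(x,y)$.
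  \item\label{it:loc}
    The unit $X\to L_nX$ is surjective on objects. For $n\geq1$, it is given on
    homs by the units $X(x,y)\to L_{n-1}(X(x,y))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For an $n$-category $C$ we have natural equivalences
  \begin{align*}
    \Map(C,X)&\simeq\lim_{d\geq n}\Map(C,X_d)\simeq\Map(C,X_n),\\
    \Map(X,C)&\simeq\lim_{d\geq n}\Map(X_d,C)
               \simeq\Map\bigl(\colim_{d\geq n}L_nX_d,C\bigr),
  \end{align*}
  which give the two adjoints. The core functors preserve limits, so limits in
  $\CatR$ exist and are computed componentwise. This proves (\ref{it:lim}).
  Part (\ref{it:core}) holds by the definition of $X^\simeq$ and $X(x,y)$.

  For (\ref{it:loc}), recall that objects and homs commute with sequential
  colimits in $\Cat_n$. Since $X^\simeq$ surjects onto each $(L_nX_d)^\simeq$,
  it surjects onto their colimit $(L_nX)^\simeq$. For $n\geq1$ and
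  $x,y\in X^\simeq$, formula \eqref{eq:recursion} gives, compatibly with the
  units,
  \[
    (L_nX)(x,y)\simeq\colim_d\,(L_nX_d)(x,y)
    \simeq\colim_d L_{n-1}(X_d(x,y))\simeq L_{n-1}(X(x,y)).\qedhere
  \]
\end{proof}

\begin{remark}\label{rem:Lnf}
  Let $f\colon X\to X'$ be a map of $\infty$-categories. Part (\ref{it:loc})
  shows that $L_nf$ is surjective on objects whenever $f$ is. It also shows that
  for $n\geq1$ \emph{every} map induced by $L_nf$ on homs is of the form
  $L_{n-1}(f_{x,y})$, since every object of $L_nX$ comes from $X$.
\end{remark}

\section{Surjectivity and bijectivity}

\begin{definition}
  A map $f\colon X\to X'$ of $\infty$-categories is \emph{$0$-surjective} if
  $\pi_0(X^\simeq)\to\pi_0((X')^\simeq)$ is surjective. For $k\geq1$, it is
  \emph{$k$-surjective} if it is $0$-surjective and all $f_{x,y}$ are
  $(k-1)$-surjective. Replacing ``surjective'' by ``bijective'' throughout
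  defines the \emph{$k$-bijective} maps.
\end{definition}

Both conditions become stronger as $k$ grows, and both hold for equivalences.
The next lemma just unwinds the recursion.

\begin{lemma}\label{lem:formal}
  Let $k,n\geq0$.
  \begin{enumerate}
  \item\label{it:units}
    The maps $R_kX\to X$ and $X\to L_kX$ are $k$-surjective for every
    $\infty$-category $X$.
  \item\label{it:tower}
    If all maps in a tower $\cdots\to Z_1\to Z_0$ of $\infty$-categories are
    $k$-surjective, then so is $\lim_jZ_j\to Z_0$.
  \item\label{it:square}
    Suppose that $gu\simeq vf$, where $u$ and $v$ are $k$-bijective. Then $f$ is
    $k$-surjective if and only if $g$ is.
  \item\label{it:Whitehead}
    A map of $n$-categories that is $m$-bijective for all large $m$ is an
    equivalence.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove the first three parts by induction on $k$, and the last by induction
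  on $n$.
  \begin{enumerate}
  \item
    By Lemma~\ref{lem:homs}, both maps are surjective on objects, and for
    $k\geq1$ they are given on homs by the corresponding maps for $k-1$.
  \item
    Limits commute with objects and homs. On objects, apply \ref{A:tower}. For
    $k\geq1$, the hom between two objects of the limit is the limit of a tower
    of $(k-1)$-surjective maps, so the induction hypothesis applies.
  \item
    On isomorphism classes of objects, $f$ and $g$ induce isomorphic maps of
    sets. For $k\geq1$, the induction hypothesis shows that $f_{x,y}$ is
    $(k-1)$-surjective if and only if $g_{ux,uy}$ is. Every pair of objects in
    the source of $g$ is equivalent to one of the form $(ux,uy)$.
  \item
    For $n=0$ this is \ref{A:Whitehead}, because homotopy groups are the sets of
    components of iterated path animae. For $n\geq1$, the map is surjective on
    objects, and it is fully faithful by induction. Now apply \ref{E:complete}.
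    \qedhere
  \end{enumerate}
\end{proof}

\subsection{Bijectivity of localizations}

We begin with classifying spaces. This is the step that takes the place of the
simplicial arguments of \cite[Section~3.1]{ORW}.

\begin{lemma}\label{lem:key}
  Let $k\geq-1$. If $f\colon X\to X'$ is a $(k+1)$-surjective map of
  $\infty$-categories, then $\tau_kL_0f$ is an equivalence.
\end{lemma}

\begin{proof}
  We use induction on $k$. For $k=-1$, the map $L_0f$ is surjective by
  Remark~\ref{rem:Lnf}, so $\tau_{-1}$ inverts it.

  Let $k\geq0$, and let $h_k=(\tau_{k-1})_!$ be the reflection of $\Cat_1$ onto
  the categories with $(k-1)$-truncated homs. By Remark~\ref{rem:Lnf} and
  \ref{E:change}, the functor $h_kL_1f$ is surjective on objects and is given on
  homs by the maps $\tau_{k-1}L_0(f_{x,y})$. These are equivalences by
  induction, since each $f_{x,y}$ is $k$-surjective. Thus $h_kL_1f$ is an
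  equivalence.

  Any $k$-truncated anima $A$ is a category with $(k-1)$-truncated homs.
  Therefore
  \[
    \Map(\tau_kL_0f,A)\simeq\Map(f,A)\simeq\Map(h_kL_1f,A)
  \]
  is an equivalence, and the Yoneda lemma in $\An_{\leq k}$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:key}
  Let $0\leq n\leq k$. If $f\colon X\to X'$ is a $(k+1)$-surjective map of
  $\infty$-categories, then $L_nf$ is $k$-bijective.
\end{proposition}

\begin{proof}
  We use induction on $n$, for all $k\geq n$ at once. Applying \ref{A:trunc}
  repeatedly shows that a map of animae inverted by $\tau_k$ is $k$-bijective.
  So the case $n=0$ follows from Lemma~\ref{lem:key}.

  Let $n\geq1$. By Remark~\ref{rem:Lnf}, the functor $L_nf$ is surjective on
  objects and is given on homs by the maps $L_{n-1}(f_{x,y})$. These are
  $(k-1)$-bijective by induction. In particular they are $0$-bijective, which
  says that the ordinary functor $\ho(L_nf)$ is fully faithful. A fully faithful
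  functor is injective on isomorphism classes of objects, so $L_nf$ is also
  $0$-bijective by \ref{E:complete}.
\end{proof}

\section{Comparing left and right \texorpdfstring{$\infty$}{infinity}-categories}

\begin{construction}\label{constr:adjunction}
  Left adjoints compose, so the functors $L_n\colon\CatR\to\Cat_n$ satisfy
  $L_nL_{n+1}\simeq L_n$ and assemble into a functor
  \[
    L\colon\CatR\to\CatL,\qquad LX=(L_nX)_n.
  \]
  An object $Y\in\CatL$ determines a tower $\cdots\to Y_1\to Y_0$ in $\CatR$,
  whose maps are the units $Y_{n+1}\to L_nY_{n+1}\simeq Y_n$. Let $RY$ be the
  limit of this tower, with projections $p_n\colon RY\to Y_n$. The natural
  equivalences
  \[
    \Map(LX,Y)\simeq\lim_n\Map(L_nX,Y_n)\simeq\lim_n\Map(X,Y_n)\simeq\Map(X,RY)
  \]
  make $R$ right adjoint to $L$. (This is the usual formula for the right
  adjoint of a functor into a limit; compare \cite{HY}.) Taking $X=RY$ shows
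  that the $n$-th component of the counit is
  \[
    L_np_n\colon L_nRY\to L_nY_n\simeq Y_n.
  \]
  In components we have $(LX)_n=\colim_dL_nX_d$ and $(RY)_d=\lim_nR_dY_n$, so
  this is the adjunction considered in \cite{ORW}.
\end{construction}

The category $\Cat_{<\infty}=\bigcup_d\Cat_d$ of finite-dimensional objects
embeds into both $\CatR$ and $\CatL$ as the eventually constant sequences.

\begin{theorem}[Ozornova--Rovelli--Walde]\label{thm:main}
  The adjunction $L\colon\CatR\rightleftarrows\CatL:R$ has the following
  properties.
  \begin{enumerate}
  \item
    It restricts to the identity between the two copies of $\Cat_{<\infty}$.
  \item
    The functor $R$ is fully faithful.
  \item
    A map $f$ is inverted by $L$ if and only if it is weakly
    $\infty$-surjective, that is, if and only if $L_kR_{k+1}f$ is $k$-surjective
    for all $k\geq0$.
  \end{enumerate}
  Consequently, $L$ identifies $\CatL$ with the localization of $\CatR$ at the
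  class of weakly $\infty$-surjective maps.
\end{theorem}

\begin{proof}
  (1) For a $d$-category $C$, the tower $LC$ is constant with value $C$ from
  degree $d$ on. So it is the copy of $C$ in $\CatL$, and the unit
  $C\to RLC=\lim_nL_nC$ is an equivalence.

  (2) Let $Y\in\CatL$ and $n\geq0$. We show that the component $L_np_n$ of the
  counit is an equivalence. Let $k\geq n$. The maps in the tower
  $\cdots\to Y_{k+2}\to Y_{k+1}$ are $(k+1)$-surjective by
  Lemma~\ref{lem:formal}(\ref{it:units}), and hence so is $p_{k+1}$ by
  Lemma~\ref{lem:formal}(\ref{it:tower}). By Proposition~\ref{prop:key}, the map
  \[
    L_np_n\colon L_nRY\xrightarrow{\;L_np_{k+1}\;}L_nY_{k+1}\simeq Y_n
  \]
  is $k$-bijective. As $k\geq n$ was arbitrary, it is an equivalence by
  Lemma~\ref{lem:formal}(\ref{it:Whitehead}).

  (3) For a map $f\colon X\to X'$ and $k\geq0$, consider the square
  \[
    \begin{tikzcd}
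      L_kR_{k+1}X\ar[r]\ar[d,"L_kR_{k+1}f"']&L_kX\ar[d,"L_kf"]\\
      L_kR_{k+1}X'\ar[r]&L_kX'.
    \end{tikzcd}
  \]
  Its horizontal maps are $k$-bijective by
  Lemma~\ref{lem:formal}(\ref{it:units}) and Proposition~\ref{prop:key}. So by
  Lemma~\ref{lem:formal}(\ref{it:square}), the map $f$ is weakly
  $\infty$-surjective if and only if
  \begin{equation}\label{eq:criterion}
    L_kf\text{ is $k$-surjective for all }k\geq0.
  \end{equation}
  If $Lf$ is an equivalence, then so is each $L_kf$, and \eqref{eq:criterion}
  holds. Conversely, assume \eqref{eq:criterion} and fix $n$. For every
  $k\geq n$, the map $L_nf\simeq L_n(L_{k+1}f)$ is $k$-bijective by
  Proposition~\ref{prop:key}. It is therefore an equivalence by
  Lemma~\ref{lem:formal}(\ref{it:Whitehead}). Hence $Lf$ is an equivalence.

  The final assertion follows because a functor with a fully faithful right
  adjoint is the localization at the maps that it inverts
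  \cite[Proposition~5.2.7.12]{HTT}.
\end{proof}

\begin{remark}
  Two assumptions on the ambient theory of animae are singled out in \cite{ORW}
  for this theorem: dependent choice and hypercompleteness. They correspond to
  \ref{A:tower} and \ref{A:Whitehead}. Our argument invokes each of them once,
  in parts (\ref{it:tower}) and (\ref{it:Whitehead}) of Lemma~\ref{lem:formal}
  respectively.
\end{remark}

\end{document}
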